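\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Product formulas require collinear sides]{Product Formulas for Lozenge Tilings of Polygons Require Collinear Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many polygons on the triangular lattice have their lozenge tilings counted by product formulas, and Lai has asked for a characterization of them. We prove a general necessary condition. A simply connected polygon whose $3d$ sides run cyclically through the three lattice directions has at most $\binom{d-1}{2}$ pairs of collinear sides. We show, under two nondegeneracy assumptions, that if it has fewer, then no product formula counts the tilings of its dilates. In particular, among such polygons with no collinear sides, only MacMahon's hexagon has a product formula.
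\end{abstract}

\maketitle

\section{Introduction}

The exact enumeration of tilings is largely the study of regions whose tiling numbers factor. A typical example, from Propp's list of problems \cite{Propp}, is Blum's conjecture that hexagonal dungeons have $13^{2a^2}14^{\lfloor a^2/2\rfloor}$ tilings. Ciucu and Lai \cite{CLdungeon} proved it by enlarging the family of regions until it became closed under Kuo's condensation \cite{Kuo}, and then verifying a guessed formula by induction.

On the triangular lattice, this strategy and related ones have produced a long list of simply connected regions with product formulas. Besides MacMahon's hexagon \cite{Mac}, it contains hexagons with dents along one side \cite{CLP}, with a bowtie \cite{CK}, three bowties \cite{Lai3,CLR} or a shamrock \cite{Lai4} attached to the boundary, and with two intruding ferns \cite{CLferns}. For nearby regions, such as hexagons with arbitrary dents \cite{CF}, the known formulas are Pfaffians or determinants.

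These methods can confirm a product formula, but they cannot rule one out. The usual evidence that none exists is a large prime factor in a small case (see however \cite{Yan}, which studies the prime factors for one family of regions). Lai \cite[Problem 2]{LaiProblems} asked which regions, viewed as compound boxes, have product formulas for their volume generating functions. The main result of this paper is a general obstruction, which shows that the collinear sides present in the regions listed above are unavoidable.

By a \emph{polygon} we mean a lattice region whose interior is connected and simply connected, and all of whose angles are $120^\circ$ or $300^\circ$. Its boundary may touch itself at the node of a bowtie. The sides of a polygon run cyclically through the three lattice directions, so their number is of the form $3d$. The \emph{multiplicity} $m(\ell)$ of a lattice line $\ell$ is the number of sides lying on it. We call a polygon \emph{elementary} if it is tileable and each lozenge contained in it occurs in some tiling. This excludes forced lozenges, as well as regions that break into independent parts as in the Graph Splitting Lemma of \cite{CLdungeon}. We write $\M(R)$ for the number of lozenge tilings of $R$, and $nR$ for its dilate by the factor $n$.

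For a sequence $(a_n)$ of nonzero rational numbers put $\Delta a_n=a_{n+1}/a_n$. We say that $(a_n)$ has \emph{product form} if, for some $k$, the term $\Delta^ka_n$ is a rational function of $n$ for all large $n$. This class is closed under products and quotients. It contains the powers $c^{n}$ and $c^{n^2}$, the nonzero polynomials, and the factorials and hyperfactorials of linear functions of $n$. A formula that involves floor functions has product form along the multiples of a suitable integer $N$. A product of $q$-hyperfactorials gives a sequence of product form at $q=1$.

\begin{theorem}\label{main}
Let $R$ be a polygon with $3d$ sides. Then $R$ has at most $\binom{d-1}{2}$ pairs of collinear sides. Assume that $R$ is elementary, and that the multiplicities $m(\ell)$ have greatest common divisor $1$. If for some $N\geq1$ the sequence $\M(nNR)$, $n=1,2,\dotsc$, has product form, then $R$ has exactly $\binom{d-1}{2}$ pairs of collinear sides.
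\end{theorem}

The assumption on the multiplicities holds, for instance, if some line contains exactly one side. Note that the theorem concerns the dilates of a single polygon. It therefore excludes product formulas not only for whole families, but also for their special members, such as the symmetric ones. If no two sides are collinear it forces $d=2$, so that $R$ is a hexagon.

\begin{corollary}\label{triangles}
Let $R$ be obtained from a hexagon by removing $t$ triangles in turn, each of which either has its base inside a side of the hexagon or forms a bowtie with an earlier triangle, there being no other contacts. Assume that $R$ is elementary, that its multiplicities have greatest common divisor $1$, and that $\M(nR)$ has product form. Then every two of the triangles have sides on a common line. Consequently, either one line contains a side of every triangle, or $t\leq6$.
\end{corollary}

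All the families listed above satisfy this conclusion. The ferns of \cite{CLferns} realize the first alternative for every $t$, and the three bowties of \cite{Lai3} realize the second with $t=6$. For two dents, and for three dents on alternate sides, the formulas of \cite{CLP,CLferns,Lai3} show that the condition is also sufficient. We do not treat sufficiency in general.

The proof attaches to $R$ a triple of flags, and to $nR$ a vector bundle on the projective line. The latter produces a second triple of flags. A congruence modulo large primes shows that a product formula forces the two triples to be isomorphic for infinitely many $n$. But the flags of the second triple are transversal to one another, and those of the first are not when $R$ has too few collinear sides.

Several ingredients have precedents. Okounkov \cite{Ok} associated to such a polygon a sheaf on a noncommutative plane, which for uniform weights is a vector bundle on a line. He showed that moving the sides acts on it by birational maps; see also \cite{OR}. For the hexagon the bundle is a syzygy bundle. Its relation to tilings appears in \cite{CN}, and its behavior in positive characteristic was used in \cite{BK} to study the weak Lefschetz property. The maps in Section 5 are the classical Schlesinger transformations.

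In Section 2 we count collinear pairs and show that the sides of an elementary polygon can be moved. In Section 3 we pass to triples of flags, state a theorem about them (Theorem \ref{flags}), and deduce from it Theorem \ref{main} and Corollary \ref{triangles}. Sections 4 and 5 contain the two lemmas needed for Theorem \ref{flags}, whose proof is given in Section 6.

\section{Preliminaries}

We use coordinates $(x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$, in which the lattice lines are $x_i=k$, $k\in\Z$. The plane is drawn so that the gradients of $x_1,x_2,x_3$ follow one another counterclockwise, and subscripts of coordinates are read modulo $3$. A segment has \emph{direction} $i$ if $x_i$ is constant on it, and we orient it so that $x_{i+1}$ increases. The \emph{up triangles} are the sets $\{x_1\geq a_1,\,x_2\geq a_2,\,x_3\geq a_3\}$, where $a\in\Z^3$ has sum $-1$. The other unit triangles are the \emph{down triangles}. The edges are oriented clockwise around the former and counterclockwise around the latter.

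Let $R$ be a polygon. We regard the node of a bowtie as two distinct points, so that $R$ is a closed disc. Number the sides clockwise by $\sigma\in\Z/3d\Z$, in such a way that side $\sigma$ has direction $\sigma$ modulo $3$; congruences $\sigma\equiv i$ are always modulo $3$. Side $\sigma$ lies on a line $x_\sigma=\lambda_\sigma$, and we call $\lambda=(\lambda_\sigma)$ the \emph{position vector} of $R$. Let $c_\sigma$ be the corner between sides $\sigma$ and $\sigma+1$.

A side is \emph{white} if the unit triangles of $R$ having an edge on it are up triangles, and \emph{black} otherwise. The color changes at the convex corners and not at the concave ones. Computing the coordinates of $c_{\sigma-1}$ and $c_\sigma$ gives
\begin{equation}\label{length}
\lambda_{\sigma-1}+\lambda_\sigma+\lambda_{\sigma+1}=\pm(\text{length of side }\sigma),
\end{equation}
with the plus sign for white sides. The white boundary length minus the black one is three times the excess of up triangles over down triangles. Hence this excess equals $\sum\lambda_\sigma$.

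We say that two corners $c_\sigma$ and $c_{\sigma'}$ with $\sigma\equiv\sigma'$ form an \emph{inversion} if
\[
(\lambda_{\sigma'}-\lambda_\sigma)(\lambda_{\sigma'+1}-\lambda_{\sigma+1})>0.
\]

\begin{lemma}\label{count}
The number of pairs of collinear sides of a polygon plus the number of its inversions equals $\binom{d-1}{2}$.
\end{lemma}

\begin{proof}
Assume first that no two sides are collinear, so that the boundary is a simple closed curve. The positions need not be integers here. Fix $1\leq j\leq d-1$ and put $\mu_\sigma=\lambda_{\sigma+3j}-\lambda_\sigma\neq0$. The points $c_{\sigma+3j}-c_\sigma$ are the vertices of a closed path, whose $\sigma$th edge lies on the line $x_\sigma=\mu_\sigma$. This path is traced by a secant of the boundary whose two ends go once around clockwise. As in Hopf's proof of the Umlaufsatz \cite{Hopf}, its winding number about the origin is therefore $-1$.

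On the other hand, the $\sigma$th edge stays within $90^\circ$ of the vector $\operatorname{sgn}(\mu_\sigma)\nabla x_\sigma$. From one edge to the next this vector turns by $120^\circ$ if $\mu_\sigma\mu_{\sigma+1}>0$, and by $-60^\circ$ otherwise. If the first case occurs $b$ times, then $120b-60(3d-b)=-360$, so $b=d-2$. Summing over $j$ counts each inversion twice, and gives $\binom{d-1}{2}$ inversions.

In the general case, push each side inward by a small generic amount. The new polygon has $\binom{d-1}{2}$ inversions, and these include the inversions of $R$. Each new inversion consists of corresponding ends of two sides $\sigma,\sigma'$ that were collinear. These sides do not overlap, so the vector from one to the other points the same way along their line at both ends. After the push, $\lambda_{\sigma'-1}-\lambda_{\sigma-1}$ and $\lambda_{\sigma'+1}-\lambda_{\sigma+1}$ therefore have opposite signs. It follows that exactly one of the pairs $\{c_{\sigma-1},c_{\sigma'-1}\}$ and $\{c_\sigma,c_{\sigma'}\}$ is a new inversion.

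Finally, a pair $\{c_\sigma,c_{\sigma'}\}$ belongs to two collinear pairs only if it is the node of a bowtie. In that case the two corners are pushed apart into opposite $120^\circ$ sectors. Their differences in $x_\sigma$ and in $x_{\sigma+1}$ then have opposite signs, so they do not form an inversion.
\end{proof}

When its sides are moved, a polygon may come to overlap itself. An \emph{immersed polygon} is a triangulated closed disc with a locally injective simplicial map to the lattice, all of whose angles are $120^\circ$ or $300^\circ$. The definitions above and equation (\ref{length}) apply to it without change. Its tilings are the perfect matchings of its dual graph. The next proof uses Thurston's height function \cite{Thurston}.

\begin{lemma}\label{move}
Let $R$ be an elementary polygon. There is $0<\eta<1/2$ with the following property. If $n\geq1$, and $\delta\in\Z^{3d}$ has sum $0$ and satisfies $|\delta_\sigma/n-\lambda_\sigma|<\eta$ for all $\sigma$, then there is a tileable immersed polygon $R_\delta$ with position vector $\delta$. Moreover, $\frac1nR_\delta$ is obtained from the triangulated disc $R$ by changing the coordinates of each vertex by less than $1/2$.
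\end{lemma}

\begin{proof}
For an edge $e$ of $R$, let $\pi_e$ be the proportion of tilings in which a lozenge crosses $e$. It is $0$ for boundary edges and positive for the others, and its sum over the edges of each unit triangle is $1$. Hence there is a function $h$ on $R$, linear on the unit triangles, that increases by $1-3\pi_e$ along each oriented edge $e$. On a given triangle, the derivative of $h$ in one of the three oriented directions equals $1$ if the edge in that direction is on the boundary, and is less than $1$ otherwise.

Move each side $\sigma$ to the line $x_\sigma=\delta_\sigma/n$, keeping the vertices on it equally spaced and the interior vertices fixed. Redefine $h$ at the boundary vertices, keeping one value fixed, so that its derivative along the oriented sides is still $1$. This is possible by (\ref{length}), because $\sum\delta_\sigma=0$. Extend $h$ linearly to the moved triangles. If $\eta$ is small, the moved disc is still immersed, and the three derivatives of $h$ are still at most $1$ everywhere.

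Dilate the disc and the graph of $h$ by the factor $n$, and triangulate the disc by the lattice. This gives $R_\delta$. Assign to each of its edges one third of the amount by which the increase of $h$ along it falls short of $1$. These numbers are nonnegative, vanish on the boundary, and have sum $1$ around each unit triangle. They form a fractional perfect matching of the bipartite dual graph, which therefore has a perfect matching.
\end{proof}

\section{Extension to triples of flags}

Let $R$ be an immersed polygon. Let $W$ be the union of its closed white sides, and call the components of $W$ the \emph{runs}. Let $V$ be the group of integer-valued functions on the set of runs, modulo constants. For $k\in\Z$ put
\[
Y_i^k=W\cup\{x_i\geq k\}\subseteq R,
\]
and let $F_i^k\subseteq V$ consist of the functions that agree on any two runs in the same component of $Y_i^k$. For each $i$ this is an increasing flag of direct summands.

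\begin{lemma}\label{ranks}
Every component of $Y_i^k$ contains a run, and
\begin{align}
\operatorname{rank}F_i^k&=\#\{\sigma\equiv i:\lambda_\sigma<k\},\label{rank1}\\
\operatorname{rank}(F_i^k\cap F_{i+1}^l)&\geq\#\{\sigma\equiv i:\lambda_\sigma<k,\ \lambda_{\sigma+1}<l\}.\label{rank2}
\end{align}
In particular $V$ has rank $d$.
\end{lemma}

\begin{proof}
The maximum of $x_i$ on a component of $\{x_i\geq k\}$ is attained at a corner. This corner must be convex, so it lies in $W$. This proves the first claim.

We may assume that $i=1$. Put $Y=Y_1^k\cup Y_2^l$. The rank of $F_1^k\cap F_2^l$ is one less than the number of components of $Y$, so it equals $\chi(Y)-1+\operatorname{rank}H_1(Y)$. Since $R$ is a disc, $1-\chi(Y)$ is the sum of $(-1)^{\dim}$ over the vertices, edges and triangles of $R$ that are not in $Y$. These are the cells not in $W$ on which $\min x_1<k$ and $\min x_2<l$.

An edge is outside $W$ exactly when it borders a down triangle of $R$. Thus each down triangle cancels against its edge of direction $3$, which has the same two minima. Each remaining cell has a vertex $v$ at which both minima are attained. Among the six lattice triangles around $v$, let $u$ be the one on which $x_1\geq x_1(v)$ and $x_2\geq x_2(v)$, and let $t_1,t_2$ be its neighbors. The cells belonging to $v$ contribute
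\[
[v\notin W]+[u\subseteq R]-[t_1\subseteq R]-[t_2\subseteq R],
\]
where a bracket is $1$ if the statement in it is true and $0$ otherwise. The triangles of $R$ at $v$ form an arc of $2$, $3$, $5$ or $6$ consecutive ones. Going through these arcs, we find that the contribution is $-1$ for the four kinds of corner whose sides have directions $1$ and $2$, and $0$ in all other cases. Hence $\chi(Y)-1$ is the right side of (\ref{rank2}), and (\ref{rank2}) follows.

For large $l$ we have $Y=Y_1^k$, so (\ref{rank1}) follows if $H_1(Y_1^k)=0$. The minimum of $x_1$ on a component of $\{x_1<k\}$ is attained at a convex corner, which lies on a black side. Every component of the complement of $Y_1^k$ therefore reaches the boundary of the disc, as required.
\end{proof}

A \emph{frame} on a free module of rank $d$ is a family of linear forms $\xi=(\xi_\sigma)$ such that, for each $i$, the $\xi_\sigma$ with $\sigma\equiv i$ are a basis of the dual module. Together with $\lambda$ it determines a \emph{triple} of flags, namely
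\begin{equation}\label{adapted}
F_i^k=\bigcap_{\sigma\equiv i,\ \lambda_\sigma\geq k}\ker\xi_\sigma .
\end{equation}
By (\ref{rank1}), the flags of $R$ arise in this way from a frame over $\Z$. We call such a frame \emph{adapted} to $R$.

We will need the following observation about the polygons of Lemma \ref{move}. The set $\{x_i\geq k-\frac12\}$ retracts onto the subcomplex spanned by the vertices it contains, and these vertices are the same before and after the move. Hence $R$ and $R_\delta$ have the same group $V$, and the flags of $R_\delta$ refine those of $R$. In particular, \emph{a frame adapted to $R_\delta$ is adapted to $R$}. If $\delta$ is constant on collinear sides, the converse holds as well.

Next we define the determinants. Consider the projective line $X_1+X_2+X_3=0$, and let $p_i$ be its point $X_i=0$, with local coordinate $z_i=X_i/X_{i+1}$. Let $\cN$ be the group spanned by the Laurent monomials $X^a$ of degree $-1$ on this line. By the expansion of $\Phi\in\cN$ at $p_i$ we mean that of $X_{i+1}\Phi$ in powers of $z_i$; it has integer coefficients. Let $\cN_i^k$ be the subgroup of elements of order at least $k$ at $p_i$. By partial fractions,
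\begin{equation}\label{crt}
\cN\longrightarrow\bigoplus_{i=1}^3\cN/\cN_i^{v_i}\quad\text{is bijective if }v_1+v_2+v_3=0,
\end{equation}
and $\cN_1^{a_1}\cap\cN_2^{a_2}\cap\cN_3^{a_3}=\Z X^a$ if $a$ has sum $-1$. These facts remain true over any ring of coefficients.

Given a frame $\xi$ on $V$ and $\delta\in\Z^{3d}$, let
\[
L(\delta)=\{\Phi\in V\otimes\cN:\ \ord_{p_\sigma}\xi_\sigma\Phi\geq\delta_\sigma\text{ for all }\sigma\}.
\]
For $\gamma\leq\delta$, let $\Xi_{\gamma,\delta}$ be the map on $L(\gamma)$ that lists the coefficients of $z_\sigma^k$ in $\xi_\sigma\Phi$, for all $\sigma$ and $\gamma_\sigma\leq k<\delta_\sigma$. Its kernel is $L(\delta)$. If $\delta$ has sum $0$, take $\gamma=(-r,\dotsc,-r)$ with $r$ large. Then the source and the target have rank $3rd$, and $\Xi_{\gamma,0}$ is invertible by (\ref{crt}). We define
\[
D_\delta(\xi)=\det\Xi_{\gamma,\delta}\big/\det\Xi_{\gamma,0}.
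\]
Decreasing $\gamma$ multiplies the two determinants by the same factor, up to sign, so $D_\delta$ does not depend on $r$, up to sign. For the same reason, over a field,
\begin{equation}\label{ratio}
D_\delta/D_{\delta'}=\pm\det\Xi_{\gamma,\delta}\big/\det\Xi_{\gamma,\delta'}
\end{equation}
for every $\gamma\leq\delta,\delta'$, provided $D_{\delta'}\neq0$.

Over a field, let $E(\delta)$ be the vector bundle whose local sections are the $V$-valued rational functions $\Phi$ that are regular outside the $p_i$ and satisfy $\ord_{p_\sigma}\xi_\sigma\Phi\geq\delta_\sigma$. It has degree $-\sum\delta_\sigma=0$, and $L(\delta)=H^0(E(\delta)\otimes\mathcal O(-1))$. Therefore \emph{$D_\delta\neq0$ if and only if $E(\delta)$ is trivial}.

\begin{lemma}\label{det}
If $R$ is an immersed polygon with $\sum\lambda_\sigma=0$, and $\xi$ is adapted to $R$, then $\M(R)=|D_\lambda(\xi)|$.
\end{lemma}

\begin{proof}
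The bounded faces of the dual graph are hexagons. By Kasteleyn's theorem \cite{Kas}, $\M(R)=|\det K|$, where $K$ is the adjacency matrix from down triangles to up triangles. Over $\Z$ we have $\det\Xi_{\gamma,0}=\pm1$. It is thus enough to show that $K$ and $\Xi_{\gamma,\lambda}$ have isomorphic kernels modulo every positive integer. In what follows all coefficients are taken modulo such an integer.

For an edge $e$, let $X^e=X^a$, where $a$ labels the up triangle of the lattice bordering $e$. Note that $a_i$ is the minimum of $x_i$ on $e$. Given a function $c$ on the down triangles of $R$, put $\omega(e)=c(t)X^e$ if $e$ borders the down triangle $t$ of $R$, and $\omega(e)=0$ if $e\subseteq W$. The linear relations among $X_1,X_2,X_3$ are the multiples of $X_1+X_2+X_3=0$. So the $\omega$ obtained in this way are exactly the $1$-cochains that vanish on $W$, take on each $e$ a multiple of $X^e$, and are closed around the down triangles. Such a cochain is closed around the up triangles if and only if $Kc=0$.

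Since $R$ is a disc, we can integrate. Thus $\ker K$ is the group of functions $\Phi$ from the vertices of $R$ to $\cN$, modulo constants, that are constant on each run and satisfy
\begin{equation}\label{edge}
\Phi(v)-\Phi(v')\in\cN_i^{\min(x_i(v),\,x_i(v'))}\quad\text{for all edges }vv'\text{ and all }i.
\end{equation}
Restrict $\Phi$ to the runs. By (\ref{edge}), its values on two runs in the same component of $Y_i^k$ are congruent modulo $\cN_i^k$. By (\ref{adapted}), this condition for all $i$ and $k$ says precisely that the restriction lies in $L(\lambda)$.

Conversely, take an element of $L(\lambda)$ and a vertex $v$. By Lemma \ref{ranks}, $v$ is joined within $Y_i^{x_i(v)}$ to some run. Condition (\ref{edge}) requires $\Phi(v)$ to be congruent modulo $\cN_i^{x_i(v)}$ to the value on that run, and the choice of the run does not matter. By (\ref{crt}), these three congruences have a unique solution $\Phi(v)$. The function so defined extends the given one and satisfies (\ref{edge}). Hence $\ker K\cong L(\lambda)$.
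\end{proof}

Fix a vector $\lambda$ with sum $0$, and consider a triple of flags (\ref{adapted}) in a complex vector space $V$. For a subspace $V'$ put
\[
w(V')=\sum_{i=1}^3\sum_{k\in\Z}k\,\dim\frac{V'\cap F_i^{k+1}}{V'\cap F_i^{k}}.
\]
The triple is \emph{semistable} if $w(V')\geq0$ for all $V'$, and \emph{stable} if $w(V')>0$ for all $V'\neq0,V$. The $V'$-valued sections of $E(n\lambda)$ form a subbundle of degree $-n\,w(V')$.

\begin{lemma}\label{stable}
If $R$ is elementary and its multiplicities have greatest common divisor $1$, then its triple of flags is stable.
\end{lemma}

\begin{proof}
For a line $\ell$ given by $x_i=k$, let $m'(\ell)$ be the dimension in the corresponding term of $w(V')$, so that $0\leq m'(\ell)\leq m(\ell)$. Let $\delta$ be as in Lemma \ref{move}, with a common value $\delta(\ell)$ on the sides lying on each line $\ell$. By Lemma \ref{det} the bundle $E(\delta)$ is trivial, so it has no subbundle of positive degree. Hence $\sum m'(\ell)\delta(\ell)\geq0$.

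The vectors $\delta/n$ are dense in a neighborhood of $\lambda$ in the hyperplane $\sum m(\ell)\delta(\ell)=0$. It follows that $w(V')\geq0$, and that equality is possible only if $m'$ is proportional to $m$. By the assumption on the multiplicities, this means that $m'=0$ or $m'=m$.
\end{proof}

Suppose that $E(n\lambda)$ is trivial. Its space $U$ of global sections has dimension $d$, and maps isomorphically to each fiber. We therefore obtain a frame $\xi^{(n)}$ on $U$ by setting
\[
\xi^{(n)}_\sigma(\Phi)=\text{the coefficient of }z_\sigma^{n\lambda_\sigma}\text{ in }\xi_\sigma\Phi .
\]
The triple of $\xi^{(n)}$ depends only on the triple of $\xi$. The following result does not involve polygons.

\begin{theorem}\label{flags}
Let $\lambda$ have sum $0$, and let $\xi$ be a frame over $\Q$ whose triple is stable. Assume that $D_{n\lambda}(\xi)\neq0$ for all $n\geq1$, and that the sequence $|D_{n\lambda}(\xi)|$ has product form. Then for infinitely many $n$ the triples of $\xi^{(n)}$ and $\xi$ are isomorphic over $\C$.
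\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Lemma \ref{count}. By the same lemma, it remains to show that under the stated assumptions $R$ has no inversion.

Let $\xi$ be adapted to $R$. Then $\xi$ is adapted to every $nR$, so $|D_{n\lambda}(\xi)|=\M(nR)\neq0$ by Lemmas \ref{move} and \ref{det}. By Lemma \ref{stable} we may apply Theorem \ref{flags} to the vector $N\lambda$. Thus the triples of $\xi^{(n)}$ and $\xi$ are isomorphic for arbitrarily large $n$.

Suppose that $c_\rho$ and $c_{\rho'}$ form an inversion, with $\rho\equiv i$ and $\lambda_\rho<\lambda_{\rho'}$. Put $k=\lambda_\rho+1$ and $l=\lambda_{\rho+1}+1$, and let
\[
S=\{\sigma\equiv i:\lambda_\sigma\geq k\}\cup\{\sigma\equiv i+1:\lambda_\sigma\geq l\}.
\]
Consider the $d$ pairs $\{\sigma,\sigma+1\}$ with $\sigma\equiv i$. Let $b_0$ of them be disjoint from $S$, and let $b_2$ of them be contained in $S$. Then $b_0-b_2=d-|S|$. The corners $c_\rho$ and $c_{\rho'}$ show that $b_0\geq1$ and $b_2\geq1$. By (\ref{rank2}),
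\begin{equation}\label{special}
\dim\bigcap_{\sigma\in S}\ker\xi_\sigma=\dim(F_i^k\cap F_{i+1}^l)\geq b_0>\max(0,d-|S|).
\end{equation}

Choose a set $S'$ of $d$ sides that contains $S$ or is contained in $S$, and put
\[
\delta_\sigma=n\lambda_\sigma+[\sigma\in S']-[\sigma\equiv3].
\]
This vector has sum $0$, and for large $n$ Lemma \ref{move} gives a tileable immersed polygon $R_\delta$. We may replace $\xi$ by a frame adapted to $R_\delta$, since this changes neither of the two triples. Then $L(\delta)=0$ by Lemma \ref{det}.

If $\Phi\in U$ is annihilated by all the $\xi^{(n)}_\sigma$ with $\sigma\in S'$, then $\Phi/X_3\in L(\delta)$, so $\Phi=0$. These $d$ linear forms are therefore a basis, and
\[
\dim\bigcap_{\sigma\in S}\ker\xi^{(n)}_\sigma=\max(0,d-|S|).
\]
In view of (\ref{special}), the two triples are not isomorphic for any large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triangles}]
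Here $d=t+2$, so $\binom{d-1}{2}=t+\binom t2$. Let $s$ be the number of pairs of triangles that have sides on a common line. Two triangles share two lines only if they form a bowtie. Each triangle based on a side of the hexagon adds one side to the line of that side. Since each triangle is either so based or forms a bowtie with one earlier triangle, $R$ has $t+s$ pairs of collinear sides. Theorem \ref{main} gives $s=\binom t2$.

Describe each triangle by its three lines, and suppose that $t\geq5$ and that no line belongs to all the triangles. At most two triangles contain two given lines. So some two triangles share exactly one line, say $(a,b,c)$ and $(a,b',c')$. A triangle that does not use $a$ has the form $(\ast,b,c')$ or $(\ast,b',c)$, and there are at most two of each form. If both forms occur, the only triangles using $a$ are the two given ones. If only one occurs, say the first, then every triangle using $a$ also uses $b$ or $c'$, so there are at most four of them. In both cases $t\leq6$.
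\end{proof}

\section{A congruence for the determinants}

We show that, modulo large primes, the determinants of $\xi^{(n_0)}$ occur among those of $\xi$.

\begin{lemma}\label{frob}
Let $\xi$ be a frame over $\Q$ with $D_{n_0\lambda}(\xi)\neq0$, and let $n\geq1$. Write $\xi'=\xi^{(n_0)}$. For all but finitely many primes $p$, the number $D_{pn_0\lambda}(\xi)$ is a $p$-adic unit and
\begin{equation}\label{cong}
D_{(pn_0+n)\lambda}(\xi)\equiv\pm D_{pn_0\lambda}(\xi)\,D_{n\lambda}(\xi')\pmod p .
\end{equation}
\end{lemma}

\begin{proof}
Choose bases of $V$ and of $U=H^0(E(n_0\lambda))$ over $\Q$, and let $G$ be the $d\times d$ matrix whose columns are the basis of $U$. Its entries are functions regular outside the $p_i$, and so are those of its inverse. By the definition of $\xi'$,
\[
\xi_\sigma G=z_\sigma^{n_0\lambda_\sigma}\big(\xi'_\sigma+O(z_\sigma)\big).
\]
Fix $r\geq n\max|\lambda_\sigma|$. Let $p>2r$ be a prime modulo which $\xi$ and $\xi'$ remain frames and $G$ remains invertible. From now on we work over $\mathbb F_p$.

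Let $G^{(p)}$ be obtained by raising each entry of $G$ to the $p$th power. Since this operation is a ring homomorphism fixing $\mathbb F_p$, the matrix $G^{(p)}$ is invertible, and
\begin{equation}\label{power}
\xi_\sigma G^{(p)}=z_\sigma^{pn_0\lambda_\sigma}\big(\xi'_\sigma+O(z_\sigma^p)\big).
\end{equation}
Put $\gamma=(-r,\dotsc,-r)$, and mark by a prime the objects associated with $\xi'$. By (\ref{power}), multiplication by $G^{(p)}$ is an isomorphism from $L'(\gamma)$ onto $L(pn_0\lambda+\gamma)$. Moreover, for $\Psi\in L'(\gamma)$ and $k<p-r$, the coefficient of $z_\sigma^{pn_0\lambda_\sigma+k}$ in $\xi_\sigma G^{(p)}\Psi$ equals the coefficient of $z_\sigma^k$ in $\xi'_\sigma\Psi$. This isomorphism therefore identifies
\[
\Xi_{pn_0\lambda+\gamma,\;pn_0\lambda+\delta}\quad\text{with}\quad\Xi'_{\gamma,\delta}
\]
whenever all $|\delta_\sigma|\leq r$. For $\delta=0$ the second map is invertible, so $L(pn_0\lambda)=0$ and $D_{pn_0\lambda}(\xi)\neq0$ in $\mathbb F_p$. Comparing the cases $\delta=n\lambda$ and $\delta=0$ by means of (\ref{ratio}), we obtain (\ref{cong}).
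\end{proof}

\section{A recurrence lemma}

In this section and the next we work over $\C$, with the Zariski topology. Let $\Fl$ be the variety of all triples of flags in $\C^d$ of the type determined by $\lambda$. It is a product of three partial flag varieties, and $GL_d$ acts on it. We show that the sequence of triples $\xi^{(n)}$ always returns to its starting point, in the following weak sense.

\begin{lemma}\label{rec}
Let $\xi$ be a frame whose triple is semistable, and let $\mathcal U\subseteq\Fl$ be an invariant open set containing this triple. Then there are infinitely many $n$ for which $D_{n\lambda}(\xi)\neq0$ and the triple of $\xi^{(n)}$ lies in $\mathcal U$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the moduli stack of the following data:
\begin{enumerate}
\item[(i)] a vector bundle $E$ of rank $d$ on the projective line;
\item[(ii)] a connection on $E$ with at most simple poles at $p_1,p_2,p_3$;
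\item[(iii)] for each $i$, a flag of the given type in the fiber at $p_i$, preserved by the residue, which acts on each graded piece by a scalar.
\end{enumerate}
We call these scalars the \emph{exponents}; they are allowed to vary. The stack of vector bundles is algebraic, and the bundles whose summands $\mathcal O(e)$ have $|e|\leq d$ form an open substack of finite type \cite[Th\'eor\`eme 4.6.2.1]{LMB}. The data (ii) and (iii) are of finite type over it (see also \cite{IS}). Hence the corresponding open part of $\mathcal X$ is a Noetherian topological space.

Differentiation of $V$-valued functions is a connection on $E(n\lambda)$. Let $v_\sigma$, $\sigma\equiv i$, be the basis of $V$ dual to the $\xi_\sigma$. The sections $z_i^{n\lambda_\sigma}v_\sigma$ give a basis of the fiber at $p_i$, on which the residue acts by the scalars $n\lambda_\sigma$. Ordering them by increasing $\lambda_\sigma$ defines a flag. We obtain in this way a point $y_n$ of $\mathcal X$ for each $n\geq0$.

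\emph{Step 1. The $y_n$ lie in a Noetherian subspace.} Write $E(n\lambda)=\bigoplus\mathcal O(e_j)$ with $e_1\geq\dotsb\geq e_d$, and suppose that $e_j-e_{j+1}\geq2$. Let $E'$ be the sum of the first $j$ summands. The connection induces a linear map from $E'$ to $(E(n\lambda)/E')\otimes\mathcal O(1)$, which vanishes for reasons of degree. So $E'$ is preserved by differentiation, and hence consists of the $V'$-valued sections for some subspace $V'$. Its degree is positive, because $\sum e_j=0$. On the other hand, its degree is $-n\,w(V')\leq0$. This contradiction shows that all gaps are at most $1$, and so $|e_j|\leq d$.

\emph{Step 2. There is an isomorphism $f$ between two open substacks of $\mathcal X$ such that $f(y_n)=y_{n+1}$ for all $n\geq0$.} Let $F$ be one of the subspaces of the flag at $p_i$. Replace $E$ by the sheaf $E^*$ of its sections whose value at $p_i$ lies in $F$. This sheaf is preserved by the connection, and its fiber fits into an exact sequence
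\[
0\longrightarrow E|_{p_i}/F\longrightarrow E^*|_{p_i}\longrightarrow F\longrightarrow0 .
\]
The residue acts on $F$ as before, and on $E|_{p_i}/F$ with the exponents increased by $1$. On the open set where these two groups of exponents are disjoint, the sequence has a unique invariant splitting. It gives a flag in $E^*|_{p_i}$, with the steps of $F$ coming first.

This operation is an isomorphism onto the open set where the two groups of exponents are disjoint. Its inverse takes the sections of $E^*$ whose value at $p_i$ lies in the invariant complement of $F$, and allows them to be divided by $z_i$. Both constructions work in families. We may also tensor with $\mathcal O(\pm p_i)$, which shifts all the exponents at $p_i$ by $\mp1$.

Since $\lambda$ increases along each flag, a fixed composition $f$ of these operations adds $\lambda$ to the exponents. Starting from $y_n$, the exponents are weakly increasing integers along each flag at every stage. So each operation is defined, and $f(y_n)=y_{n+1}$.

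\emph{Step 3.} Give the set $O=\{y_n:n\geq0\}$ the induced topology, and let $C_j$ be the closure in $O$ of $\{y_n:n\geq j\}$. By Step 1 the decreasing sequence $(C_j)$ is constant from some index $j_0$ on. Thus $y_{j_0}\in C_{j_0+j}$ for every $j$. By Step 2 the map $f^{j_0}$ is a homeomorphism of $O$ onto its image. Hence $y_0\in C_j$ for every $j$, that is, every neighborhood of $y_0$ contains infinitely many $y_n$.

The trivial bundles form an open part of $\mathcal X$. On it the three flags can be viewed in the space of global sections, and the condition that their triple lies in $\mathcal U$ is open. The triple obtained from $y_0$ is that of $\xi$, and the triple obtained from $y_n$ is that of $\xi^{(n)}$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{flags}}

For each line $\ell$, that is, each value of $\lambda$ in a given direction, consider the block of those $\xi_\sigma$ that belong to it. A change of frame that preserves the triple (\ref{adapted}) is block triangular. If its diagonal blocks are $B_\ell$, it multiplies $D_{n\lambda}$ by $\prod_\ell(\det B_\ell)^{n\lambda(\ell)}$. A change of basis of $V$ does not affect $D_{n\lambda}$. Hence
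\[
s_n=D_{n\lambda}^2
\]
is an invariant section of $\mathcal L^{2n}$, where $\mathcal L$ is the line bundle on $\Fl$ given by the character $\prod_\ell(\det B_\ell)^{\lambda(\ell)}$. This bundle is ample, because $\lambda$ increases strictly along each flag.

We use the following facts of geometric invariant theory \cite[Chapters 1, 2 and 4]{MFK}; see also \cite{Kly}. The semistable and the stable points of $\Fl$ with respect to $\mathcal L$ are those defined in Section 3. The semistable points form an open set, which has a projective quotient $\mathcal Q$, and a power of $\mathcal L$ descends to an ample line bundle on $\mathcal Q$. Closed invariant sets of semistable points have closed images in $\mathcal Q$. The fiber of the quotient map through a stable point is the orbit of that point.

If $\Delta^ka_n$ is a rational function of $n$, then so is $\Delta^{k+1}a_n$. By assumption, there are thus integers $k\geq2$ and $n_1\geq1$, and polynomials $P,Q$ with integer coefficients and no zeros in $[n_1,\infty)$, such that the identities
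\begin{equation}\label{identity}
Q(n)\prod_{j\text{ even}}s_{n+j}^{\binom kj}=P(n)\prod_{j\text{ odd}}s_{n+j}^{\binom kj}\qquad(n\geq n_1)
\end{equation}
hold at $\xi$. Since $k\geq2$, the two sides are sections of the same power of $\mathcal L$. The identities (\ref{identity}) therefore define a closed invariant subset $\mathcal S$ of $\Fl$, which contains the triple of $\xi$.

\medskip
\emph{Step 1. For every $n_0\geq1$, the triple of $\xi^{(n_0)}$ lies in $\mathcal S$.} Fix $n\geq n_1$, and let $p$ be a large prime. Evaluate (\ref{identity}) at $\xi$, with $pn_0+n$ in place of $n$, and reduce modulo $p$. We have $P(pn_0+n)\equiv P(n)$ and $Q(pn_0+n)\equiv Q(n)$. By Lemma \ref{frob},
\[
s_{pn_0+n+j}(\xi)\equiv s_{pn_0}(\xi)\,s_{n+j}(\xi^{(n_0)})\qquad(0\leq j\leq k).
\]
The unit $s_{pn_0}(\xi)$ appears on both sides with the exponent $2^{k-1}$, and cancels. Hence (\ref{identity}) holds at $\xi^{(n_0)}$ modulo $p$. As this is true for infinitely many $p$, it holds exactly.

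\medskip
\emph{Step 2. The orbit of the triple of $\xi$ is open in $\mathcal S$.} The semistable points of $\mathcal S$ have a closed image in $\mathcal Q$. Since the triple of $\xi$ is stable, it is enough to show that its image is an isolated point of this closed set. If not, the set contains an irreducible projective curve through that point. Let $\Gamma$ be the normalization of this curve.

For a fixed, sufficiently divisible $b$, the sections $s_n^b$ descend to sections of the powers of an ample line bundle on $\Gamma$. None of them vanishes identically, because $s_n(\xi)\neq0$. Let $y$ be any point of $\Gamma$. By (\ref{identity}), the $k$th finite difference of the function $n\mapsto\ord_ys_n^b$ is zero for $n\geq n_1$, so this function is a polynomial in $n$ there. But $y$ comes from a semistable triple. By Lemma \ref{rec}, applied to that triple with $\mathcal U=\Fl$, the polynomial vanishes for infinitely many $n$. So it is zero.

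Consequently $s_{n_1}^b$ has no zeros on $\Gamma$. This is impossible for a section of an ample line bundle on a projective curve.

\medskip
\emph{Step 3.} By Step 2, there is an invariant open set $\mathcal U\subseteq\Fl$ whose intersection with $\mathcal S$ is the orbit of the triple of $\xi$. By Lemma \ref{rec}, the triple of $\xi^{(n)}$ lies in $\mathcal U$ for infinitely many $n$, and by Step 1 it always lies in $\mathcal S$. For these $n$ it is isomorphic to the triple of $\xi$. This proves Theorem \ref{flags}, and with it Theorem \ref{main}. \qed

\section{Concluding remarks}

The equality in Theorem \ref{main} can be written as $\sum m(\ell)^2=d^2+2$. In this form it is Katz's numerical condition \cite{Katz} for the rigidity of an irreducible local system of rank $d$ on the sphere with three punctures, whose local monodromies are semisimple with eigenvalue multiplicities $m(\ell)$. It also has a meaning for limit shapes. By Kenyon and Okounkov \cite{KO}, the frozen boundary of a polygon is dual to a rational curve of degree $d$. Such a curve generically has $\binom{d-1}{2}$ double points, which correspond to double tangents of the frozen boundary. The equality asks that all of them be accounted for by pairs of collinear sides.

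Simple connectivity cannot be dropped. The hexagon with a central triangular hole has no collinear sides, and yet it has a product formula \cite{CEKZ}. The step that does not carry over is the last one in the proof of Theorem \ref{main}. Moving a side may change the parity of the hole, and the determinant then becomes a signed count of tilings, which can vanish. The assumption on the multiplicities, on the other hand, was used only in Lemma \ref{stable}, and we do not know whether it is needed.

We end with two questions. When $R$ is elementary and has fewer than $\binom{d-1}{2}$ pairs of collinear sides, one expects $\M(nR)$ to have prime factors much larger than $n$. Our argument does not produce such primes. It would also be interesting to find the analogue of Theorem \ref{main} on the lattice of the hexagonal dungeons, and to decide whether the regions of \cite{CLdungeon} are essentially the only ones there with product formulas.

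\end{document}
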